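\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts, amssymb, amsmath, amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{teor}{Theorem}[section]
\newtheorem{lema}[teor]{Lemma}
\newtheorem{prop}[teor]{Proposition}
\newtheorem{fact}[teor]{Fact}
\newtheorem{cor}[teor]{Corollary}
\newtheorem{defin}[teor]{Definition}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{example}[teor]{Example}

\newcommand{\C}{{\mathfrak C}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\fwap}{F_{\mathrm{WAP}}}
\newcommand{\fta}{F_{\mathrm{Tame}}}
\newcommand{\gwap}{\G_{\mathrm{WAP}}}
\newcommand{\gta}{\G_{\mathrm{Tame}}}
\newcommand{\Est}{E^{\mathrm{st}}_\emptyset}
\newcommand{\Enip}{E^{\mathrm{NIP}}_\emptyset}
\newcommand{\tEst}{\tilde E^{\mathrm{st}}_\emptyset}
\newcommand{\tEnip}{\tilde E^{\mathrm{NIP}}_\emptyset}
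\newcommand{\Ekp}{E_{\mathrm{KP}}}
\newcommand{\gal}{\mathrm{Gal}_{\mathrm{KP}}}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\st}{st}

\title[Ellis groups of maximal WAP and tame quotients]{The Ellis groups of maximal WAP and tame quotients of type spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a $\emptyset$-type-definable set of $\lambda$-tuples in a complete theory $T$. Krupi\'nski and Portillo proved that the Ellis groups of the maximal WAP and tame quotients of the flow $(\aut(\C),S_X(\C))$ are the same for all $(\aleph_0+\lambda)^+$-saturated and strongly $(\aleph_0+\lambda)^+$-homogeneous models $\C$. We replace $(\aleph_0+\lambda)^+$ by $\aleph_0$, show that neither hypothesis can be dropped, and determine which groups arise. The WAP group is the Kim--Pillay Galois group of $X$. The tame group is a compact group of weight at most $|T|$; in particular, the Ellis group of a countable NIP theory is metrizable. Conversely, every continuous epimorphism of compact groups occurs as the natural map from the tame group to the WAP group. This answers a question of Krupi\'nski and Portillo positively in the WAP case and negatively in the tame case.
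\end{abstract}

\maketitle

\section{Introduction}

Our subject is a pair of groups attached to a type-definable set: the Ellis groups of the maximal weakly almost periodic (WAP) and tame quotients of its type space. We find how much saturation makes them invariants of the theory, compute the first one, and determine all possible values of the pair.

Let $T$ be a complete theory, $\C\models T$, and $X$ a $\emptyset$-type-definable set of tuples of length $\lambda$. The group $\aut(\C)$ acts on the space $S_X(\C)$ of complete types over $\C$ concentrated on $X$. Krupi\'nski, Newelski and Simon \cite{KNS} proved that the Ellis group of this flow is \emph{absolute}, that is, independent of the monster model $\C$. It can be large: Hrushovski \cite{Hru} showed that the optimal general bound on its size is $\beth_3(|T|)$.

WAP and tameness are the dynamical counterparts of stability and NIP. Let $\fwap$ [resp.\ $\fta$] be the finest closed, invariant equivalence relation on $S_X(\C)$ with WAP [resp.\ tame] quotient. The main theorem of Krupi\'nski and Portillo \cite[Theorem 1.1]{KrPo} says that the Ellis groups of these two quotients do not depend on $\C$, provided that $\C$ is $(\aleph_0+\lambda)^+$-saturated and strongly $(\aleph_0+\lambda)^+$-homogeneous. They also consider the coarser relations $\tEst$ and $\tEnip$ induced by the finest $\emptyset$-type-definable equivalence relations on $X$ with stable and NIP quotients. They ask whether $\fwap$ and $\tEst$ give the same Ellis group, and likewise for $\fta$ and $\tEnip$ \cite[Question 5.6]{KrPo}.

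Call a model \emph{admissible} if it is $\aleph_0$-saturated and strongly $\aleph_0$-homogeneous. Our first result removes the dependence on $\lambda$, and weakens the hypothesis even for finite $\lambda$.

\begin{teor}\label{A}
The Ellis groups of $S_X(\C)/\fwap$ and $S_X(\C)/\fta$, with their $\tau$-topologies, are the same for all admissible models $\C$.
\end{teor}

Neither saturation nor strong homogeneity can be omitted, however much of the other is assumed (Examples \ref{ex1} and \ref{ex2}). We denote the two groups by $\gwap(X)$ and $\gta(X)$. Let $\gal(X)$ be the compact group of permutations of the Kim--Pillay strong types of $X$ induced by automorphisms of a monster model.

\begin{teor}\label{B}
For admissible $\C$, the Ellis groups of $S_X(\C)/\fwap$ and $S_X(\C)/\tEst$ are both topologically isomorphic to $\gal(X)$.
\end{teor}

The next two theorems are the main results of this paper.

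\begin{teor}\label{C}
For every $T$ and $X$, the group $\gta(X)$ is a compact Hausdorff group of weight at most $|T|$. In particular, $|\gta(X)|\leq 2^{|T|}$.
\end{teor}

\begin{teor}\label{D}
Let $K$ be a compact Hausdorff group of weight at most $\kappa\geq\aleph_0$, and let $N$ be a closed normal subgroup. There are a theory $T$ with $|T|\leq\kappa$ and a sort $X$ such that the natural map $\gta(X)\to\gwap(X)$ is topologically isomorphic to $K\to K/N$. Moreover, the Ellis group of $S_X(\C)/\tEnip$ is $K/N$.
\end{teor}

Thus the maps $\gta(X)\to\gwap(X)$ arising from theories of size at most $\kappa$ are exactly the continuous epimorphisms of compact Hausdorff groups of weight at most $\kappa$. Theorem \ref{B} answers the question of Krupi\'nski and Portillo positively in the WAP case. Theorem \ref{D} with $N=K$ answers it negatively in the tame case: the NIP quotient may have trivial Ellis group while $\gta(X)$ is any prescribed compact group.

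If $T$ has NIP, then $S_X(\C)$ is itself tame, and Theorem \ref{C} gives the following.

\begin{cor}\label{NIP}
If $T$ has NIP and $\C$ is admissible, then the Ellis group of $S_X(\C)$ has weight at most $|T|$ and size at most $2^{|T|}$.
\end{cor}

The bounds obtained under NIP in \cite{KNS} were $\beth_3(|T|)$ for arbitrary $X$ and $2^{2^{|T|}}$ for the Ellis group of the theory. The new bounds are attained by the stable theory of $\kappa$ independent equivalence relations with two classes each, whose group is $(\Z/2\Z)^\kappa$.

Several earlier results are close to ours. Hausdorffness of the Ellis group of a tame flow is known: it is due to Chernikov, Gannon and Krupi\'nski \cite{CGK} in the metrizable case and to Basso and Zucker \cite[Theorem 11.7]{BZ} in general. For our flows it falls out of the proof, but the new content of Theorem \ref{C} is the bound on the weight. For metrizable tame flows, metrizability of the Hausdorff quotient of the Ellis group goes back to Krupi\'nski and Rzepecki \cite{KR}. The size bound $2^{|T|}$ is known for two different groups: the Hausdorff quotient of the automorphism group of Hrushovski's finitary core \cite{Hru}, and the Ellis group of a group definable in an NIP theory (Stonestrom \cite{Sto}). Hoffmann and Krupi\'nski \cite{HK} identify $\gal(T)$ with a Bohr compactification of $\aut(\C)$, which is the analogue of our Lemma \ref{equi} for an enumeration of $\C$. The stable case of Theorem \ref{B} was treated in \cite{KNS}.

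Theorems \ref{A}--\ref{D} are proved in Sections \ref{sec:abs}--\ref{sec:real}, respectively. A combinatorial lemma is postponed to Appendix \ref{app}.

\section{Preliminaries}

\subsection{Model theory}
The language may be many-sorted, and $|T|$ is the (infinite) number of formulas. We identify $X$ with a consistent partial type over $\emptyset$. A \emph{monster model} is saturated and strongly homogeneous in a cardinal much larger than $|T|+\lambda$; sets of size below this cardinal are \emph{small}. An $\aleph_0$-saturated model realizes every type in countably many variables over a finite set.

For a $\emptyset$-type-definable equivalence relation $E$ on $X$, write $p\mathrel{\tilde E}q$ if $p,q\in S_X(\C)$ have $E$-related realizations. Let $\Est$, $\Enip$ and $\Ekp$ be the finest such $E$ for which $X/E$ is stable, NIP and bounded, respectively. For $\C\prec\C'$, closed invariant equivalence relations $F$ on $S_X(\C)$ and $F'$ on $S_X(\C')$ are \emph{compatible} if the restriction map $r\colon S_X(\C')\to S_X(\C)$ satisfies $r[F']=F$.

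\begin{fact}[{\cite[Theorem 1.2, Corollaries 4.3, 5.2, 5.4]{KrPo}}]\label{KP}
\leavevmode
\begin{enumerate}
\item If $\C\prec\C'$ are admissible and $F,F'$ are compatible, then the Ellis groups of $S_X(\C)/F$ and $S_X(\C')/F'$ are topologically isomorphic.
\item The Ellis groups of $S_X(\C)/\tEst$ and $S_X(\C)/\tEnip$ do not depend on the admissible model $\C$.
\item For a monster model $\C$, the flow $S_X(\C)/\tilde E$ is WAP [resp.\ tame] if and only if $X/E$ is stable [resp.\ NIP].
\end{enumerate}
\end{fact}

\begin{fact}[{\cite[Lemma 3.3]{KNS}}]\label{heir}
Let $\C\prec\C'$ with $\C$ $\aleph_0$-saturated. Every $p\in S(\C)$ has an extension $p'\in S(\C')$ (a \emph{strong heir}) such that whenever $\varphi(x,d')\in p'$ with $d'$ finite, there is $d\equiv d'$ in $\C$ with $\varphi(x,d)\in p$.
\end{fact}

For a monster model $\C$, the quotient $S_X(\C)/\tilde E_{\mathrm{KP}}$ is $X/\Ekp$ with the logic topology, and $\aut(\C)$ acts on it through a continuous action of the compact group $\gal(T)$; see \cite{LP}. So this flow is equicontinuous, and its Ellis group is $\gal(X)$. By Fact \ref{KP}(3), $\Est$ and $\Enip$ are contained in $\Ekp$.

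\subsection{Topological dynamics}
Let $G$ be a group, regarded as discrete, and $Y$ a $G$-flow. A sequence $(f_n)$ in $C(Y)$ is \emph{independent} if there are $r<s$ such that, for all finite disjoint $I,I'$, some point satisfies $f_n<r$ for $n\in I$ and $f_n>s$ for $n\in I'$. A function $f\in C(Y)$ is \emph{tame} if $Gf$ contains no independent sequence. It is \emph{WAP} if $\lim_i\lim_j(g_if)(p_j)=\lim_j\lim_i(g_if)(p_j)$ whenever both sides exist. A flow is tame [resp.\ WAP] if all its continuous functions are, and it suffices to check a family which separates points. Two types are $\fta$-equivalent [resp.\ $\fwap$-equivalent] exactly when no tame [resp.\ WAP] function separates them. See \cite[Section 2.2]{KrPo}.

The semigroup $\beta G$ acts on all $G$-flows, compatibly with their homomorphisms, and each map $\eta\mapsto\eta p$ is continuous. Fix a minimal left ideal $\mathcal M$ of $\beta G$ and an idempotent $u\in\mathcal M$, and put $\Gamma:=u\mathcal M$. This is a group with identity $u$. The \emph{$\tau$-closure} $\cl_\tau(B)$ of $B\subseteq\Gamma$ consists of the elements of $\Gamma$ of the form $\lim g_ib_i$, where $g_i\in G$, $g_i\to u$ and $b_i\in B$. Topological terms applied to $\Gamma$ refer to this topology. We write $\G(Y)$ for the Ellis group of $Y$. For the next fact see \cite{Gla}, \cite[Appendix A]{Rze} and \cite[Section 2]{KLM}.

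\begin{fact}\label{ellis}
\leavevmode
\begin{enumerate}
\item $\Gamma$ and $\G(Y)$ are quasi-compact and $T_1$, with separately continuous multiplication.
\item The intersection $H$ of the closures of all neighborhoods of $u$ in $\Gamma$ is a closed normal subgroup, and $\Gamma/H$ is a compact Hausdorff topological group.
\item The natural map $\Gamma\to\G(Y)$ is an epimorphism and a topological quotient map. Its kernel is the pointwise stabilizer of $uY$.
\item If $p\in uY$, then $\overline{Gp}$ is minimal and $u\overline{Gp}=\Gamma p$. Proximal points of $uY$ are equal.
\end{enumerate}
\end{fact}

By (3), a factor map $Y\to Y'$ which is injective on $uY$ induces a topological isomorphism $\G(Y)\to\G(Y')$.

\begin{fact}[\cite{EN}]\label{wap}
If $Y$ is WAP, then $u$ acts on $Y$ as a continuous map commuting with $G$, and the subflow $uY$ is equicontinuous.
\end{fact}

\subsection{Partial functions}
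A family $\mathcal H$ of partial $\{0,1\}$-valued functions \emph{shatters} a set if every total $\{0,1\}$-valued function on that set is a restriction of a member of $\mathcal H$. The \emph{dimension} of $\mathcal H$ is the supremum of the sizes of finite shattered sets.

\begin{fact}[{\cite[Theorem 12]{AHHM}}]\label{disamb}
If $\mathcal H$ is a family of dimension at most $d\geq1$ on a set of size at most $n$, where $n\geq 2$, then there is a family of $n^{O(d\log n)}$ total functions containing an extension of each member of $\mathcal H$.
\end{fact}

We only use that this number is $2^{o(n)}$ for fixed $d$.

\section{Absoluteness for admissible models}\label{sec:abs}

Let $\C\prec\C'$ be admissible and small in a monster model $\MM$. A \emph{predicate} is a continuous function $\Phi\colon S_{xy}(\emptyset)\to\R$, where $x$ is the tuple of variables of $X$ and $y$ is countable. Predicates are uniform limits of \emph{simple} ones, that is, finite linear combinations of formulas. For $b$ in $\C$, define $\Phi_b\in C(S_X(\C))$ by $\Phi_b(\tp(a/\C)):=\Phi(\tp(ab))$. Then $g\Phi_b=\Phi_{gb}$. Every $f\in C(S_X(\C))$ depends on countably many parameters, so by Tietze's theorem it is of this form.

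\begin{lema}\label{transfer}
For $b$ in $\C$, the function $\Phi_b$ is tame [resp.\ WAP] on $S_X(\C)$ if and only if it is tame [resp.\ WAP] on the $\aut(\MM)$-flow $S_X(\MM)$. In particular, this depends only on $\Phi$ and $\tp(b)$, and not on $\C$.
\end{lema}

\begin{proof}
A failure over $\C$ lifts to $\MM$, because automorphisms and types extend. Conversely, let $(\Phi_{b_i})_{i<\omega}$, with $b_i\equiv b$ in $\MM$, be independent [resp.\ violate the double limit condition]. For some $\varepsilon>0$, this remains true if each function is perturbed by less than $2\varepsilon$ in norm, after passing to subsequences in the second case.

Choose a simple $\Psi$ with $\|\Phi-\Psi\|<\varepsilon$, and let $y_0$ be the finite part of $y$ on which $\Psi$ depends. The type of $(b_i|_{y_0})_{i<\omega}$ is realized in $\C$. So, after applying an automorphism of $\MM$ to all the $b_i$, we may assume that each $b_i|_{y_0}$ lies in $\C$. By strong $\aleph_0$-homogeneity, choose $g_i\in\aut(\C)$ with $g_i(b|_{y_0})=b_i|_{y_0}$. Then $\Psi_{g_ib}=\Psi_{b_i}$, so $\|\Phi_{g_ib}-\Phi_{b_i}\|<2\varepsilon$ on $S_X(\MM)$. The functions $\Phi_{g_ib}$ factor through $S_X(\C)$, where they show that $\Phi_b$ is not tame [resp.\ not WAP].
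\end{proof}

\begin{teor}\label{compat}
The relations $\fta$ computed for $\C$ and for $\C'$ are compatible, and so are the relations $\fwap$.
\end{teor}

\begin{proof}
We treat the tame case; the other is identical. Denote the two relations by $F$ and $F'$. By Lemma \ref{transfer}, $f\circ r$ is tame whenever $f\in C(S_X(\C))$ is tame. Hence $r[F']\subseteq F$.

Let $p\mathrel Fq$, and realize $p,q$ by $a,\tilde a$. Take a strong heir of $\tp(a\tilde a/\C)$ over $\C'$, and let $p',q'$ be its two components. Suppose that $|\Phi_{b'}(p')-\Phi_{b'}(q')|>4\varepsilon>0$ for some tame $\Phi_{b'}$ with $b'$ in $\C'$. Choose $\Psi$ and $y_0$ as above. By Fact \ref{heir}, there is $d\equiv b'|_{y_0}$ in $\C$ with $\Psi_d(p)=\Psi_{b'}(p')$ and $\Psi_d(q)=\Psi_{b'}(q')$. Extend $d$ to $b\equiv b'$ in $\C$. Then $\Phi_b$ is tame by Lemma \ref{transfer}, and $\Phi_b(p)\neq\Phi_b(q)$, a contradiction. So $p'\mathrel{F'}q'$.
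\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Embed two given admissible models in a third one, and apply Theorem \ref{compat} and Fact \ref{KP}(1).
\end{proof}

In the next two examples $X$ is the home sort. The theories are stable, so $\fwap$ and $\fta$ are equality over every model.

\begin{example}\label{ex1}
Let $T$ be the theory of an equivalence relation with two infinite classes. Over any model, $uS_X(M)$ consists of the two non-realized types. A monster model has an automorphism swapping them, so the Ellis group is $\Z/2\Z$. The model with classes of sizes $\kappa$ and $\kappa^+$ is $\kappa$-saturated and has no such automorphism, so its Ellis group is trivial.
\end{example}

\begin{example}\label{ex2}
Let $T$ be the theory of $\aleph_0$ independent unary predicates. Over a monster model, $uS_X(\C)$ consists of non-realized types. These are invariant, so the Ellis group is trivial. Let $M$ realize each $1$-type exactly twice. Then $M$ is strongly $\kappa$-homogeneous for every $\kappa$. The group $\aut(M)\cong(\Z/2\Z)^{2^{\aleph_0}}$ is compact and acts continuously and faithfully on $S_X(M)$, so it is the Ellis group. Thus Theorem \ref{C} also needs saturation.
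\end{example}

By Theorem \ref{A} and Fact \ref{KP}(2), we may assume from now on that $\C$ is a monster model. We put $G:=\aut(\C)$.

\section{The Ellis group of the maximal WAP quotient}\label{sec:wap}

Let $\pi\colon S_X(\C)\to X/\Ekp$ be the natural map.

\begin{lema}\label{equi}
Every factor map from $S_X(\C)$ to an equicontinuous flow factors through $\pi$.
\end{lema}

\begin{proof}
Let $f\in C(S_X(\C))$ come from an equicontinuous factor. Then $Gf$ is relatively compact in norm, so it has a countable dense subset. Declare $a,a'\in X(\C)$ equivalent if all functions in $Gf$ agree on $\tp(a/\C)$ and $\tp(a'/\C)$. This relation is invariant, is type-definable over a countable set, and has at most $2^{\aleph_0}$ classes. So it is $\emptyset$-type-definable and contains $\Ekp$. Hence $f$ induces a function $h$ on $X/\Ekp$. It is continuous, since preimages in $X(\C)$ of closed subsets of $\R$ are type-definable. Finally, $f=h\circ\pi$ on the dense set of realized types, and so everywhere.
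\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
We have $\fwap\subseteq\tEst\subseteq\tilde E_{\mathrm{KP}}$. Let $F$ be any closed, invariant equivalence relation with $\fwap\subseteq F\subseteq\tilde E_{\mathrm{KP}}$. The flow $Y:=S_X(\C)/F$ is WAP, and $\pi$ induces $\bar\pi\colon Y\to X/\Ekp$. By Fact \ref{wap}, $u\colon Y\to uY$ is a factor map onto an equicontinuous flow. By Lemma \ref{equi}, it factors through $\bar\pi$. Since $u$ is the identity on $uY$, the map $\bar\pi$ is injective on $uY$. Hence $\G(Y)\cong\G(X/\Ekp)=\gal(X)$.
\end{proof}

\section{The weight of the Ellis group of the maximal tame quotient}\label{sec:tame}

The proof of Theorem \ref{C} has three steps. We first find $|T|$ many types which approximate every subflow of every tame quotient. Next we show that a nontrivial element of $\gta(X)$ is detected, up to conjugacy, at one of these types, uniformly on a neighborhood. Finally, we show that a chain of $|T|^+$ such elements violates Fact \ref{disamb}.

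In this section, $x$ is a fixed tuple with $\aleph_0$ variables of each sort, $S:=S_x(\C)$, and $J:=uS$. We write $[\varphi]$ for the clopen subset of $S$ given by a formula $\varphi$. The letter $X_0$ denotes a $\emptyset$-type-definable set in the variables $x$, so $S_{X_0}(\C)$ is a subflow of $S$. A subset of $S_{X_0}(\C)$ is \emph{full} if it is a union of classes of the relation $\fta$ of this subflow.

\subsection{NIP triples}

\begin{defin}
Let $\varphi(x,y)$ and $\psi(x,y)$ be formulas without parameters, with $y$ finite. Write $\varphi\ll\psi$ if $\varphi$ implies $\psi$ and there is a bound on the length of sequences $b_1,\dots,b_n$ such that
$$\{\varphi(x,b_i):i\in I\}\cup\{\neg\psi(x,b_i):i\notin I\}$$
is consistent for every $I\subseteq\{1,\dots,n\}$. An \emph{NIP triple} is a triple $\varphi_0\ll\varphi_1\ll\varphi_2$.
\end{defin}

As for a single NIP formula, $\varphi\ll\psi$ gives a bound also with the roles of $x$ and $y$ exchanged: a shattered set of size $2^n$ on one side yields one of size $n$ on the other.

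\begin{lema}\label{triple}
Let $P\subseteq S_{X_0}(\C)$ be closed and full, and let $O\supseteq P$ be clopen in $S$. There are an NIP triple and a tuple $b$ with $P\subseteq[\varphi_0(x,b)]$ and $[\varphi_2(x,b)]\subseteq O$.
\end{lema}

\begin{proof}
By Urysohn's lemma in the tame quotient, there is a tame $f$ on $S_{X_0}(\C)$ which is $0$ on $P$ and $1$ outside $O$. Choose formulas $\psi_0\vdash\psi_1\vdash\psi_2$ and a finite $b$ such that, within $S_{X_0}(\C)$,
$$\{f\leq 2i/5\}\subseteq[\psi_i(x,b)]\subseteq\{f<(2i+1)/5\}\qquad(i=0,1,2).$$
Consider sequences as in the definition for the pair $(\psi_i,\psi_{i+1})$, with all $b_j\equiv b$ and with $x$ restricted to $X_0$. Their lengths are bounded. Otherwise, by saturation, there would be an infinite one, say $b_j=g_jb$, and $(g_jf)_j$ would be independent.

By compactness, there are $\rho(x)$ implied by $X_0$ and $\theta(y)\in\tp(b)$ such that the lengths stay bounded for $x$ in $\rho$ and $b_j$ in $\theta$. We may also arrange $[\psi_2(x,b)\wedge\rho(x)]\subseteq O$. Put $\varphi_i:=\psi_i\wedge\rho\wedge\theta$. If $b_1,\dots,b_n$ is a sequence as in the definition for $(\varphi_i,\varphi_{i+1})$, then all $b_j$ satisfy $\theta$. The sets $I$ containing $1$ show that $b_2,\dots,b_n$ is such a sequence for $(\psi_i,\psi_{i+1})$ within $\rho$. So $\varphi_i\ll\varphi_{i+1}$.
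\end{proof}

The next lemma is a version with margins of the $(p,q)$-theorem of Alon--Kleitman and Matou\v sek \cite{AK,Mat}; compare \cite{And}. It is proved in Appendix \ref{app}.

\begin{lema}\label{pq}
For every NIP triple there is $n$ with the following property. Let $D\subseteq\C^y$ be such that any at most $n$ of the formulas $\varphi_0(x,b)$, $b\in D$, are jointly consistent. Then there are $p_1,\dots,p_n\in S$ such that each $\varphi_2(x,b)$, $b\in D$, belongs to some $p_i$.
\end{lema}

\begin{prop}\label{test}
There is $A\subseteq J$ with $|A|\leq|T|$ such that, for every $X_0$, the closure $\overline A$ in $S$ meets every nonempty full subflow of $S_{X_0}(\C)$.
\end{prop}

\begin{proof}
Consider an NIP triple and a formula $\theta(y)$ such that $D=\theta(\C)$ satisfies the hypothesis of Lemma \ref{pq}. The tuples $(p_1,\dots,p_n)$ satisfying the conclusion form a nonempty, closed, invariant subset of $S^n$. Applying $u$, we can choose one in $J^n$. Let $A$ consist of the coordinates of the chosen tuples. There are at most $|T|$ of them.

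Let $Z$ be a nonempty full subflow of $S_{X_0}(\C)$. By compactness, it is enough to show that $A$ meets each clopen $O\supseteq Z$. Apply Lemma \ref{triple} to $Z$ and $O$. As $Z$ is invariant, it is contained in $[\varphi_0(x,b')]$ for all $b'\equiv b$, so these formulas are jointly consistent. By compactness, some $\theta\in\tp(b)$ satisfies the hypothesis of Lemma \ref{pq}. Hence $A$ meets $[\varphi_2(x,b)]\subseteq O$.
\end{proof}

\subsection{Separating types}
For $\bar q\in J^m$ and open sets $O\subseteq S^m$ and $U\subseteq S$, put
$$W(\bar q,O,U):=\{p\in S:\ g\bar q\in O\text{ and }gp\in U\text{ for some }g\in G\}.$$
This set is open in $S$. It does not change if $g$ is allowed to range over $\beta G$. A \emph{box} is a finite intersection of such sets. Boxes are essentially the basic open sets of the pattern topology of \cite{Hru}.

\begin{lema}\label{box}
Let $W$ and $W'$ be boxes.
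\begin{enumerate}
\item For $a\in J$, the set $\{l\in\Gamma:la\in W\}$ is open in $\Gamma$.
\item Let $A\subseteq J$, $z\in\overline A$ and $k\in\Gamma$. If $uz\in W$ and $kz\in W'$, then some $a\in A$ satisfies $a\in W$ and $ka\in W'$.
\end{enumerate}
\end{lema}

\begin{proof}
(1) We may assume that $W=W(\bar q,O,U)$. Let $la\in W$, as witnessed by $g$, and suppose that $g_i\to u$ and $g_il_i\to l$. Then $gg_i\bar q\to g\bar q\in O$ and $gg_il_ia\to gla\in U$. So eventually $l_ia\in W$. Thus $l$ is not in the closure of the complement of our set.

(2) Let $l\in\Gamma$. If $lz\in W(\bar q,O,U)$, as witnessed by $g$, then $gl$ witnesses that $z$ belongs to the open set $W(l^{-1}\bar q,O,U)$. If $a\in J$ lies in the latter set, as witnessed by $g'$, then $g'l^{-1}$ witnesses that $la\in W(\bar q,O,U)$. Apply this with $l=u$ to the sets defining $W$, and with $l=k$ to those defining $W'$. Then choose $a\in A$ in the resulting neighborhood of $z$.
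\end{proof}

\begin{lema}\label{sep}
Let $\varphi_0\ll\varphi_1\ll\varphi_2$, and let $p,p'\in J$ satisfy $\varphi_0(x,b)\in p$ and $\neg\varphi_2(x,b)\in p'$. There are boxes $W\ni p$, $W'\ni p'$ and $W^+$ such that:
\begin{enumerate}
\item $W^+\cap W'\cap J=\emptyset$;
\item for each $a\in W\cap J$ there is a finite $B\subseteq\C^y$ such that, for all $a'\in J\setminus W^+$ and $\gamma\in\Gamma$, some $b'\in B$ satisfies $\varphi_0(x,b')\in\gamma a$ and $\neg\varphi_1(x,b')\in\gamma a'$.
\end{enumerate}
\end{lema}

\begin{proof}
Put $U_0:=[\varphi_0(x,b)]$, $U_1:=[\varphi_1(x,b)]$ and $U':=[\neg\varphi_2(x,b)]$. For $I\subseteq\{1,\dots,m\}$, let
$$O_I:=U_0\times U'\times V_1\times\dots\times V_m,$$
where $V_i=U_1$ for $i\in I$ and $V_i=U'$ otherwise. Call $(q_1,\dots,q_m)\in J^m$ \emph{good} if the $G$-orbit of $\bar q:=(p,p',q_1,\dots,q_m)$ meets every $O_I$. The empty tuple is good. Since $\varphi_1\ll\varphi_2$, the lengths of good tuples are bounded. Take one of maximal length, and put
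$$W:=\bigcap_IW(\bar q,O_I,U_0),\quad W^+:=\bigcap_IW(\bar q,O_I,U_1),\quad W':=\bigcap_IW(\bar q,O_I,U').$$
Then $p\in W$ and $p'\in W'$. An element of $W^+\cap W'\cap J$ could be appended to the good tuple, so (1) holds.

Let $a\in W\cap J$. The tuple $(\bar q,a)$ is fixed by $u$, so its orbit closure $Z$ is minimal. Each open set $O_I\times U_0$ meets $Z$. Hence there is a finite $F\subseteq G$ such that, for every $I$, the sets $t^{-1}(O_I\times U_0)$ with $t\in F$ cover $Z$. Put $B:=\{t^{-1}b:t\in F\}$.

Given $a'$ and $\gamma$ as in (2), choose $I$ with $a'\notin W(\bar q,O_I,U_1)$. Then choose $t\in F$ with $t\gamma\bar q\in O_I$ and $t\gamma a\in U_0$. Necessarily $t\gamma a'\notin U_1$, so $b'=t^{-1}b$ works.
\end{proof}

\subsection{The bound}
Fix $A$ as in Proposition \ref{test}. Now let $X$ be arbitrary, and let $\Gamma_0$ be the kernel of $\Gamma\to\gta(X)$.

\begin{prop}\label{key}
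Every element of $\Gamma\setminus\Gamma_0$ has a conjugate $k$ for which there are $a\in A$, formulas $\varphi\ll\psi$, a finite set $B$, and a continuous homomorphism $\chi$ from $\Gamma$ to a unitary group $\mathrm U(n)$ with the following property:
\begin{equation}\tag{$*$}
(\forall l\in k\ker\chi)(\forall\gamma\in\Gamma)(\exists b\in B)\quad\varphi(x,b)\in\gamma a\ \text{ and }\ \neg\psi(x,b)\in\gamma la.
\end{equation}
\end{prop}

\begin{proof}
Let $k_0\in\Gamma\setminus\Gamma_0$. Some tame function separates $p$ from $k_0p$ for some $p\in uS_X(\C)$. This function depends on countably many of the variables of $X$. So it comes from a tame function on the type space of a projection of $X$ to countably many coordinates. After renaming variables and adding dummy ones, this projection is a set $X_0$ in the variables $x$. Thus $k_0\bar p\neq\bar p$ for some $\bar p\in uY_0$, where $Y_0:=S_{X_0}(\C)/\fta$.

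By Proposition \ref{test}, some $z\in\overline A\cap S_{X_0}(\C)$ maps into $\overline{G\bar p}$. By Fact \ref{ellis}(4), $uz$ maps to $\gamma_0\bar p$ for some $\gamma_0\in\Gamma$. Put $k:=\gamma_0k_0\gamma_0^{-1}$. Then $kz=kuz$ maps to $\gamma_0k_0\bar p\neq\gamma_0\bar p$.

Apply Lemma \ref{triple} to the $\fta$-class of $uz$ and a clopen neighborhood of it which omits $kz$. The resulting triple satisfies the hypothesis of Lemma \ref{sep} for $uz$ and $kz$. Let $W,W',W^+$ be given by that lemma. By Lemma \ref{box}(2), choose $a\in A$ with $a\in W$ and $ka\in W'$. Let $B$ correspond to $a$, and put $(\varphi,\psi):=(\varphi_0,\varphi_1)$.

By Lemma \ref{box}(1), the sets $V:=\{l:la\in W'\}$ and $\{l:la\in W^+\}$ are open in $\Gamma$. They are disjoint, and $k\in V$. So every $l\in\cl_\tau(V)$ has $la\notin W^+$, and therefore satisfies the condition in $(*)$.

For $v\in V$, the set $v^{-1}V$ is a neighborhood of $u$, so $vH\subseteq\cl_\tau(V)$. Thus $VH\subseteq\cl_\tau(V)$. The image of $V$ in the compact group $\Gamma/H$ is open. By the Peter--Weyl theorem, there is a finite-dimensional unitary representation $\chi$ of $\Gamma/H$ whose kernel, pulled back to $\Gamma$, satisfies $k\ker\chi\subseteq VH$.
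\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Since $\varphi$ implies $\psi$, property $(*)$ forces $k\notin\ker\chi$. Also $H\subseteq\ker\chi$, because $\mathrm U(n)$ is Hausdorff. As $H$ is normal, it follows that $H\subseteq\Gamma_0$. The normal subgroup $\Gamma_0$ is closed by Fact \ref{ellis}. Hence $\gta(X)\cong\Gamma/\Gamma_0$ is a compact Hausdorff group.

Suppose that its weight exceeds $|T|$. We choose recursively, for $i<|T|^+$, data $k_i,a_i,\varphi^i\ll\psi^i,B_i,\chi_i$ satisfying $(*)$, with
$$k_i\in\Delta_i:=\bigcap_{j<i}\ker\chi_j.$$
The image of $\Gamma$ under $(\chi_j)_{j<i}$ is a compact group of weight at most $|T|$. If $\Delta_i\subseteq\Gamma_0$, then $\gta(X)$ is a continuous image of that group, contrary to our assumption. So we can apply Proposition \ref{key} to an element of $\Delta_i\setminus\Gamma_0$. Its conjugate $k_i$ still lies in $\Delta_i$.

There are at most $|T|$ possibilities for $(a_i,\varphi^i,\psi^i,|B_i|)$. Passing to an increasing subsequence, which we index by $1,2,\dots$, we may assume that this tuple is always $(a,\varphi,\psi,m)$.

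For $\epsilon\in\{0,1\}^n$, put $k_\epsilon:=k_1^{\epsilon_1}\cdots k_n^{\epsilon_n}$. Define a partial function $h_\epsilon$ on $B_1\cup\dots\cup B_n$ by
$$h_\epsilon(b):=1\ \text{ if }\varphi(x,b)\in k_\epsilon a,\qquad h_\epsilon(b):=0\ \text{ if }\neg\psi(x,b)\in k_\epsilon a.$$
Since $\varphi\ll\psi$, the dimension of this family is bounded independently of $n$.

Let $\epsilon$ and $\epsilon'$ first differ at $i$, with $\epsilon_i=0$ and $\epsilon'_i=1$. As $k_j\in\ker\chi_i$ for $j>i$, we have $l:=k_\epsilon^{-1}k_{\epsilon'}\in k_i\ker\chi_i$. By $(*)$ with $\gamma=k_\epsilon$, some $b\in B_i$ has $h_\epsilon(b)=1$ and $h_{\epsilon'}(b)=0$. So we have $2^n$ partial functions on at most $mn$ points, no two of which have a common extension. For large $n$, this contradicts Fact \ref{disamb}.
\end{proof}

\section{Tame vs NIP: every compact group occurs}\label{sec:real}

We now prove Theorem \ref{D}. The sort $X$ will be the set of leaves of a dense tree, as in the treelike structures of \cite{Cam}, with parallel transport in $K$ along paths. The transport produces a tame factor with Ellis group $K$. A random graph on the leaves prevents this factor from coming from an NIP quotient of $X$.

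\subsection{The theory}
A \emph{cubic tree} on a finite set $A$ is a tree whose leaves are the elements of $A$ and whose other vertices have degree $3$. It is determined by the relation $ab|de$, which says that $a,b,d,e$ are distinct and the paths from $a$ to $b$ and from $d$ to $e$ are disjoint. Subsets of $A$ inherit cubic trees. If $|A|\geq2$, a new leaf is added by \emph{attaching} it to a new vertex on one of the edges.

Let $\Lambda_0$ be a normal subgroup of a group $\Lambda$. A \emph{$(\Lambda,\Lambda_0)$-structure} is a set $A$ equipped with a graph $\sim$, a relation $|$ which comes from a cubic tree on each finite subset, and a function $c\colon A^2\to\Lambda$. We require $c(a,a)=1$, $c(b,a)=c(a,b)^{-1}$, and
\begin{align}
c(a,b)c(b,d)c(d,a)&\in\Lambda_0,\label{three}\\
c(a,d)c(d,b)&=c(a,e)c(e,b)\quad\text{whenever }ab|de.\label{four}
\end{align}

Finite examples come from \emph{labelings} of a cubic tree. Label the oriented edges and the turns (ordered pairs of distinct edges at an inner vertex) by elements of $\Lambda$, with reversal corresponding to inversion. Require that, at each inner vertex, the product of the labels of $(e_1,e_2),(e_2,e_3),(e_3,e_1)$ lies in $\Lambda_0$. Let $c(a,b)$ be the product of all labels along the path from $a$ to $b$. Then (\ref{three}) follows by considering the median of $a,b,d$. For (\ref{four}), split the four paths at a point separating $a,b$ from $d,e$.

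\begin{lema}\label{ext}
Let $A$ be given by a labeling, with $|A|\geq2$. Subdivide an edge by a vertex $v$, keeping its label on either half and giving the label $1$ to the other half and to the turns between the halves. Let $A_0,A_1$ be the sets of leaves on the two sides of $v$, and let $\alpha(a)$ be the product along the path from $v$ to $a$. The one-point extensions of $A$ with the new leaf $x$ attached at $v$ are exactly those given by an arbitrary extension of the graph and by
$$c(x,a)=k_i\alpha(a)\quad(a\in A_i),\qquad\text{where }k_0\Lambda_0=k_1\Lambda_0.$$
\end{lema}

\begin{proof}
These formulas come from the labeling which gives the new edge the label $1$ and the turns from it to the two halves the labels $k_0,k_1$. Conversely, take any extension. For distinct $a,a'\in A_0$ and $b\in A_1$ we have $xb|aa'$ and $c(a,b)=\alpha(a)^{-1}\alpha(b)$. So (\ref{four}) gives $c(x,a)\alpha(a)^{-1}=c(x,a')\alpha(a')^{-1}$. The same holds on $A_1$. Finally, (\ref{three}) for $x,a,b$ gives $k_0k_1^{-1}\in\Lambda_0$.
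\end{proof}

By induction, every finite structure comes from a labeling. Two one-point extensions of $A$ can be amalgamated, with the new points distinct, by performing both modifications of the labeling. If they use the same edge, we subdivide it twice. For $|A|\leq1$, amalgamation is immediate.

The case $A_0=\{a\}$ and $k_0=k_1=h$ gives a new point $a'$, attached to the edge at $a$, with $c(a',b)=h\,c(a,b)$ for all $b\in A$. We call $a'$ an \emph{$h$-twin} of $a$ over $A$.

Write $K=\varprojlim K_i$, a directed limit of at most $\kappa$ compact matrix groups with surjective bonding maps. Let $N_i$ be the image of $N$ in $K_i$. Compact matrix groups are real algebraic, and so are the graphs of continuous homomorphisms between them. Hence all these data are defined over a field $\Bbbk\subseteq\R$ of size at most $\kappa$. For an ordered real closed field $R\supseteq\Bbbk$, put $K(R):=\varprojlim K_i(R)$ and $N(R):=\varprojlim N_i(R)$. The standard part map $\st\colon K(R)\to K$ is a homomorphism which sends $N(R)$ into $N$.

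The theory $T$ has two sorts, $R$ and $X$. The sort $R$ is an ordered real closed field with constants for $\Bbbk$. On $X$ we have $|$, $\sim$ and functions $c_i\colon X^2\to K_i(R)$ commuting with the bonding maps. The axioms say that, for each $i$, these make $X$ a $(K_i(R),N_i(R))$-structure in which every one-point extension of every finite subset is realized. Clearly $|T|\leq\kappa$.

The theory is consistent. Indeed, by Tychonoff's theorem, amalgamation for $(K,N)$-structures passes from finite to infinite structures. So a union of a chain gives a $(K,N)$-structure realizing all one-point extensions of finite subsets. By Lemma \ref{ext}, extensions lift from $(K_i,N_i)$ to $(K,N)$. Thus we get a model with $R=\R$.

In a $\kappa^+$-saturated model, $c:=(c_i)_i$ makes $X$ a $(K(R),N(R))$-structure which realizes all one-point extensions of finite subsets. Consider two such models and the partial isomorphisms defined on $A\cup R_0$. Here $A\subseteq X$ is finite, and $R_0\subseteq R$ is a subfield of size at most $\kappa$ containing the coordinates of $c(A^2)$. These maps form a back-and-forth system. To add $x\in X$, first add the coordinates of all $c(x,a)$ to $R_0$, and then realize the transported extension. Hence $T$ is complete and eliminates quantifiers.

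\subsection{A tame factor with Ellis group $K$}
Let $X$ and $R$ now denote the sorts of a monster model $\C$, and $X',R'$ those of a larger monster model in which $\C$ is small. Fix an embedding $\R\subseteq R$ over $\Bbbk$, so that $K\leq K(R)$. Define a homomorphism of flows
$$\xi\colon S_X(\C)\to K^X,\qquad\xi(\tp(a/\C))(b):=\st c(a,b),$$
and let $Y$ be its image. The group $K$ acts freely on $K^X$ by left multiplication, and this action commutes with $G$. By compactness, every $a\in X'$ has an $h$-twin over $X\cup\{a\}$ for each $h\in K$. So $Y$ is $K$-invariant, and each point of $Y$ is the image of a non-realized type.

\begin{lema}\label{Ytame}
The flow $Y$ is tame.
\end{lema}

\begin{proof}
The functions $f_b(\zeta):=\phi(\zeta(b))$, for $\phi\in C(K)$ and $b\in X$, separate points, and $gf_b=f_{gb}$. Fix $\phi$ and $\varepsilon>0$. Let $B\subseteq X$ have $n\geq2$ elements, and fix a labeling for it. By Lemma \ref{ext}, $\zeta|_B$ is determined by one of $2n-3$ edges and the pair $(\st k_0,\st k_1)\in K^2$. By uniform continuity of $\phi$, the vectors $(f_b(\zeta))_{b\in B}$, $\zeta\in Y$, are covered by $O(n)$ balls of radius $\varepsilon$ in the supremum norm, with a constant independent of $B$. An independent sequence would require $2^n$ balls for small $\varepsilon$.
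\end{proof}

\begin{lema}\label{graft}
For any $a_1,a_2\in X'$ there are $h_1,h_2\in K(R')$ with the following property. Let $B\subseteq X$ be finite with $|B|\geq2$, let $z\in X\setminus B$, and let $R_0\subseteq R$ be small. Then there is $g\in\aut(\C/R_0)$ such that, for $j=1,2$, the leaf $a_j$ lies outside $gB$ and attaches to the same edge of the tree on $gB$ as $gz$, and
$$c(a_j,gb)=h_j\,c(z,b)\qquad(b\in B).$$
\end{lema}

\begin{proof}
Choose a finite subset of $X\setminus\{a_1,a_2\}$ whose tree has three disjoint pairs of leaves, each pair having a common neighbor. For one such pair $d,d'$, neither $a_j$ attaches to the edge at $d$ or at $d'$. Let $e$ be any other leaf of this tree. Then $dd'|ea_j$ for $j=1,2$. Put $h_j:=c(a_j,d)c(d,d')$.

Given $B$ and $z$, let $d_1\in X$ be a $c(d,d')$-twin of $z$ over $B\cup\{z\}$. Attach $e_1\in X$ to the edge at $z$ in the tree on $B\cup\{z,d_1\}$, with $c(e_1,z)=c(e,d')$ and $c(e_1,d_1)=c(e,d)$. Lemma \ref{ext} allows this, by (\ref{three}) for $d,d',e$. Choose the graph so that $(d_1,z,e_1)$ and $(d,d',e)$ are isomorphic. By quantifier elimination, some $g\in G$ maps the first triple to the second, and fixes $R_0$ and all values of $c$ on $B\cup\{z\}$.

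For $b\in B$ we have $bd_1|ze_1$, so $(gb)d|d'e$. Hence, in the tree on $gB\cup\{d,d',e,a_j\}$, the three branches at the median of $d,d',e$ have leaf sets $gB\cup\{d\}$, $\{d'\}$ and $\{e,a_j\}$. So $a_j$ and $d'=gz$ attach to the same edge of the tree on $gB$, and $a_jd'|d(gb)$. By (\ref{four}), $c(a_j,gb)=h_jc(d',gb)=h_jc(z,b)$.
\end{proof}

\begin{prop}\label{GY}
The set $uY$ is a single $K$-orbit. Fix $\zeta_0\in uY$ and define $\delta\colon\Gamma\to K$ by $\gamma\zeta_0=\delta(\gamma)^{-1}\zeta_0$. Then $\delta$ induces a topological isomorphism $\G(Y)\cong K$.
\end{prop}

\begin{proof}
Let $\zeta_j=\xi(\tp(a_j/\C))$ for $j=1,2$, and apply Lemma \ref{graft}. It gives
$$(g^{-1}\zeta_j)(b)=\st(h_j)\st c(z,b)\qquad(b\in B).$$
As $B$ is arbitrary, $\zeta_2$ is proximal to $\st(h_2h_1^{-1})\zeta_1$. The set $uY$ is $K$-invariant, so by Fact \ref{ellis}(4) it is a single orbit.

Moreover, for any $\zeta\in Y$ we can choose $z\in X\setminus B$ with $\st c(z,b)=\st(h_1)^{-1}\zeta(b)$ on $B$. Then $g^{-1}\zeta_1$ agrees with $\zeta$ on $B$. So $Y$ is minimal and $uY=\Gamma\zeta_0$.

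The actions of $\Gamma$ and $K$ commute. Therefore $\delta$ is an epimorphism whose kernel is the pointwise stabilizer of $uY$. Suppose that $g_i\to u$, $g_i\gamma_i\to\gamma\in\Gamma$ and $\delta(\gamma_i)\to k$. Then $\gamma\zeta_0=\lim\delta(\gamma_i)^{-1}g_i\zeta_0=k^{-1}\zeta_0$. As $K$ is compact, this shows that preimages of closed sets under $\delta$ are closed. A continuous bijection from a quasi-compact space to a Hausdorff space is a homeomorphism.
\end{proof}

\subsection{The maximal tame quotient}
For $p\in S_X(\C)$, let $p^0$ be the set of quantifier-free formulas in $p$ which do not mention $\sim$. The map $p\mapsto p^0$ is a factor map onto a flow $S^0$.

\begin{lema}\label{graph}
If $p,p'$ are non-realized and $p^0=p'^0$, then $p\mathrel{\fta}p'$.
\end{lema}

\begin{proof}
The types with a given non-realized reduct form a copy of $2^X$, given by the neighbors of $x$. Suppose that a tame $f$ is not constant on this copy. By continuity, we may assume that $p$ and $p'$ differ in a single adjacency $x\sim b$, and, after rescaling, that $f(p)=0$ and $f(p')=1$. Choose finite $B\subseteq X\setminus\{b\}$ and $R_0\subseteq R$ such that $f<1/3$ on the types agreeing with $p$ over $BbR_0$, and $f>2/3$ on those agreeing with $p'$.

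Let $a\in X$ realize $p|_{BbR_0}$. By amalgamation, there are distinct $b_1,b_2,\dots\in X$ realizing the same one-point extension of $B\cup\{a\}$ as $b$. Choose $g_i\in\aut(\C/BaR_0)$ with $g_ib=b_i$. For $I\subseteq\{1,\dots,n\}$, let $a_I\in X$ realize the same extension of $B\cup\{b_1,\dots,b_n\}$ as $a$, except that the adjacency to $b_i$ is reversed for $i\in I$. Then $g_i^{-1}a_I$ realizes $p'|_{BbR_0}$ for $i\in I$, and $p|_{BbR_0}$ for the other $i\leq n$. So $(g_if)_i$ is independent, a contradiction.
\end{proof}

\begin{lema}\label{inj}
If $p_1,p_2\in uS_X(\C)$ and $\xi(p_1)=\xi(p_2)$, then $p_1\mathrel{\fta}p_2$.
\end{lema}

\begin{proof}
The orbit of a realized type is infinite, so its closure meets the subflow of non-realized types and is not minimal. Hence $p_1$ and $p_2$ are non-realized. By Lemma \ref{graph} and Fact \ref{ellis}(4), it is enough to show that $p_1^0$ and $p_2^0$ are proximal in $S^0$.

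\begin{claim}
Given finitely many polynomials over $R$ in the coordinates of $K_i$, there is $t\in K_i$ such that each of them has constant sign on $\{h\in K_i(R'):\st h=t\}$.
\end{claim}

\begin{proof}[Proof of claim]
Work on the identity component $K_i^\circ$. Each polynomial $P$ which does not vanish identically there can be written on it as $\sum_\nu r_\nu P_\nu$. Here $r_\nu\in R$, and the $P_\nu$ are real polynomials which are linearly independent on $K_i^\circ$. Divide by $\max_\nu|r_\nu|$ and take standard parts of the coefficients. This gives a nonzero real analytic function $\bar P$ on the connected manifold $K_i^\circ$, whose zero set is nowhere dense. Choose $t$ outside all these zero sets. If $\st h=t$, then $P(h)$ has the sign of $\bar P(t)$.
\end{proof}

Let $a_j\models p_j$, and take $h_1,h_2$ from Lemma \ref{graft}. Since $\xi(p_1)=\xi(p_2)$, we have $\st h_1=\st h_2$. Consider finitely many quantifier-free formulas in $x$ which do not mention $\sim$. Let their parameters lie in a finite $B\subseteq X$ with $|B|\geq2$ and a small $R_0\subseteq R$ containing the coordinates of $c(B^2)$. We may assume that they involve a single $c_i$.

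Fix $z_0\in X\setminus B$. Suppose that $x$ attaches to the same edge of the tree on $B$ as $z_0$, and that $c(x,b)=h\,c(z_0,b)$ for $b\in B$. The truth values of our formulas are then determined by the signs of finitely many polynomials over $R$ at the image of $h$ in $K_i(R')$. Take $t$ from the claim, and choose $k\in K$ such that $\st(h_1)k$ maps to $t$.

Let $z\in X$ be a $k$-twin of $z_0$ over $B\cup\{z_0\}$, and take $g$ from Lemma \ref{graft} for $B,z,R_0$. Then $c(a_j,gb)=h_jk\,c(z_0,b)$, and both $\st(h_1k)$ and $\st(h_2k)$ map to $t$. So $g^{-1}p_1$ and $g^{-1}p_2$ agree on the given formulas. This proves proximality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
By Lemmas \ref{Ytame} and \ref{inj}, $\xi$ induces a factor map $S_X(\C)/\fta\to Y$ which is injective on the image of $u$. By Proposition \ref{GY}, $\delta$ induces an isomorphism $\gta(X)\cong K$.

We have factor maps
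$$S_X(\C)/\fta\to S_X(\C)/\tEnip\to X/\Ekp.$$
By the proof of Theorem \ref{B}, $\gwap(X)$ is naturally the Ellis group of the last flow. It remains to show that the kernels of the maps from $\Gamma$ to the Ellis groups of the last two flows both equal $\delta^{-1}[N]$.

\begin{claim}
If $c(d,d')\in N(R)$, then $d\mathrel{\Enip}d'$.
\end{claim}

\begin{proof}[Proof of claim]
The graph has the independence property, so there are distinct $\Enip$-equivalent points $a,a'$. We may assume that $d\neq d'$. By (\ref{three}) and the hypothesis, there is a one-point extension $z$ of $\{d,d'\}$ with $c(d,z)=c(d',z)=c(a,a')$. Choose $z$ adjacent to $d$ and $d'$ if $a\sim a'$, and to neither otherwise. Then $dz\equiv aa'\equiv d'z$, so both $d$ and $d'$ are equivalent to $z$.
\end{proof}

Let $\gamma\in\Gamma$ and $p=\tp(a/\C)\in uS_X(\C)$. Since $\xi(p)\in K\zeta_0$, we have $\xi(\gamma p)=n\,\xi(p)$ for a conjugate $n$ of $\delta(\gamma)^{-1}$.

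Suppose that $\delta(\gamma)\in N$, so $n\in N$. Let $p'$ be the type over $\C$ of an $n$-twin of $a$ over $X\cup\{a\}$. By the claim, applied in the larger model, $p'\mathrel{\tEnip}p$. Also $\xi(p')=\xi(\gamma p)\in uY$, so $\xi(up')=\xi(\gamma p)$. By Lemma \ref{inj},
$$\gamma p\mathrel{\fta}up'\mathrel{\tEnip}up=p.$$
Thus $\gamma$ is trivial in the Ellis group of $S_X(\C)/\tEnip$, and so in $\gal(X)$.

Conversely, suppose that $\gamma$ is trivial in $\gal(X)$. Fix $b\in X$. By (\ref{three}), the $\emptyset$-type-definable relation $\st c(a,a')\in N$ is equivalent to $\st c(a,b)N=\st c(a',b)N$. So it is a bounded equivalence relation, and it contains $\Ekp$. Since $p$ and $\gamma p$ have the same image in $X/\Ekp$, we get $\xi(\gamma p)(b)N=\xi(p)(b)N$. Hence $n\in N$ and $\delta(\gamma)\in N$.
\end{proof}

\appendix
\section{A proof of Lemma \ref{pq}}\label{app}

We follow the usual proof by $\varepsilon$-nets \cite{HW} and duality \cite{AK}, with Fact \ref{disamb} in place of the Sauer--Shelah lemma.

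\begin{lema}\label{net}
For every $d$ there is $n$ with the following property. Let $\mathcal H$ be a family of partial functions of dimension at most $d$ on a finite probability space $(\Omega,\nu)$. Then there are $w_1,\dots,w_n\in\Omega$ such that no $h\in\mathcal H$ with $\nu(h^{-1}(1))\geq1/2$ takes the value $0$ at all the $w_i$.
\end{lema}

\begin{proof}
Draw $w_1,\dots,w_{2n}$ independently. Let $\mathcal E$ be the event that some $h\in\mathcal H$ is $0$ at the first $n$ points and is $1$ at at least $n/2$ of the last $n$. Conditionally on the first $n$ points failing the conclusion, $\mathcal E$ has probability at least $1/2$.

Now fix the $2n$ points, and swap each pair $w_i,w_{n+i}$ independently with probability $1/2$. Such swaps preserve the distribution. Regard $\mathcal H$ as a family on $\{1,\dots,2n\}$, and extend its members to $2^{o(n)}$ total functions by Fact \ref{disamb}. A given total function has the pattern required in $\mathcal E$ with probability at most $2^{-n/2}$. So the first $n$ points fail with probability at most $2\cdot2^{o(n)}\cdot2^{-n/2}$. This is less than $1$ for large $n$.
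\end{proof}

\begin{proof}[Proof of Lemma \ref{pq}]
Let $d$ bound the dimensions associated with $\varphi_0\ll\varphi_1$ and $\varphi_1\ll\varphi_2$, on both sides, and take $n$ from Lemma \ref{net}. By compactness of $S^n$, we may assume that $D$ is finite and nonempty. Let $\Omega\subseteq S$ be a finite set representing all consistent patterns of truth values of the formulas $\varphi_i(x,b)$, for $i\leq2$ and $b\in D$.

Let $\nu$ be any probability measure on $D$. For $p\in\Omega$, put $h_p(b):=0$ if $\varphi_0(x,b)\in p$, and $h_p(b):=1$ if $\neg\varphi_1(x,b)\in p$. Take $b_1,\dots,b_n$ from Lemma \ref{net}. By hypothesis, some $p\in\Omega$ contains all $\varphi_0(x,b_i)$. For this $p$ we get $\nu\{b:\varphi_1(x,b)\in p\}>1/2$.

By the minimax theorem, there is therefore a probability measure $\mu$ on $\Omega$ with $\mu([\varphi_1(x,b)])\geq1/2$ for all $b\in D$. For $b\in D$, put $h_b(p):=1$ if $\varphi_1(x,b)\in p$, and $h_b(p):=0$ if $\neg\varphi_2(x,b)\in p$. Lemma \ref{net}, applied to these functions on $(\Omega,\mu)$, gives the required $p_1,\dots,p_n$.
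\end{proof}

\end{document}
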